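\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
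\newcommand{\sF}{\mathscr{F}}

\begin{document}

\title[A majorant for transformation operators of Dirac type systems]
{A pointwise majorant for transformation operators \\
and spectral stability of $2\times2$ Dirac type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the kernels $K_Q^\pm$ of the triangular transformation operators
for the Dirac type equation
\[
 -iB^{-1}y'+Q(x)y=\lambda y,\qquad B=\mathrm{diag}(b_1,b_2),\quad b_1<0<b_2,
\]
depend on the potential. Lunyov and Malamud proved that
\[
 \|K_Q^\pm-K_{\widetilde Q}^\pm\|_{X_{\infty,p}}
 +\|K_Q^\pm-K_{\widetilde Q}^\pm\|_{X_{1,p}}\le C\|Q-\widetilde Q\|_p
\]
on balls of $L^p$. We give a short self-contained proof. Each entry of
$K_Q^\pm-K_{\widetilde Q}^\pm$ is dominated pointwise by $M(c_1x+c_2t)$, where
$M$ is a superposition of translates and reflections of $|Q-\widetilde Q|$.
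Both norms are read off from this one bound. The constant depends only on $B$
and the $L^1$-norms of the potentials, and is the same for all $p\in[1,\infty]$.

The same computation gives their estimate for the Fourier transforms of the
kernels, with one of its two terms removed. From it we derive their stability
theorems for eigenvalues and eigenfunctions of strictly regular problems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The object of this paper is the first order system
\begin{equation}\label{eq:system}
 -iB^{-1}y'+Q(x)y=\la y,\qquad y=\col(y_1,y_2),\qquad x\in[0,1],
\end{equation}
with coefficients
\begin{equation}\label{eq:BQ}
 B=\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix},\quad b_1<0<b_2,\qquad
 Q=\begin{pmatrix}0&Q_{12}\\Q_{21}&0\end{pmatrix}\in L^1([0,1];\bC^{2\times2}).
\end{equation}
The choice $-b_1=b_2=1$ gives the classical Dirac system \cite{LS,Mar}.
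Together with two independent boundary conditions (BC)
\begin{equation}\label{eq:BC}
 a_{j1}y_1(0)+a_{j2}y_2(0)+a_{j3}y_1(1)+a_{j4}y_2(1)=0,\qquad j\in\{1,2\},
\end{equation}
the system defines an operator $L(Q)$ in $L^2([0,1];\bC^2)$. Put
$J_{kl}:=a_{1k}a_{2l}-a_{1l}a_{2k}$. The BC are \emph{regular} if
$J_{14}J_{32}\ne0$. They are \emph{strictly regular} if, in addition, the
eigenvalues $\{\la_n^0\}_{n\in\bZ}$ of $L(0)$, repeated according to
multiplicity and ordered by real part, satisfy
$\inf\{|\la_n^0-\la_m^0|:n\ne m,\ |n|,|m|>n_0\}>0$ for some $n_0$.

For such problems with summable potentials, eigenvalue asymptotics and the Riesz
basis property were obtained by A.M.~Savchuk and A.A.~Shkalikov \cite{SS} (Dirac
system) and by A.A.~Lunyov and M.M.~Malamud \cite{LM16}. The approach of
\cite{LM16} rests on \emph{triangular transformation operators}: the solutions
$e_\pm$ of \eqref{eq:system} with $e_\pm(0,\la)=\col(1,\pm1)$ are written as
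\begin{equation}\label{eq:repr}
 e_\pm(x,\la)=e^0_\pm(x,\la)+\int_0^xK_Q^\pm(x,t)\,e^0_\pm(t,\la)\,dt,\qquad
 e^0_\pm(x,\la)=\binom{e^{ib_1\la x}}{\pm e^{ib_2\la x}}.
\end{equation}
For bounded $Q$ this representation is due to Malamud \cite{Mal}.

In \cite{LM20} Lunyov and Malamud built a stability theory for $L(Q)$. Its
basic result \cite[Theorem 3.3]{LM20} is the \emph{Lipschitz property of the
mapping $Q\to K_Q^\pm$} on balls of $L^p$. Our main purpose is to give a short
proof of this result, in the slightly stronger form stated below.

Throughout, potentials are off-diagonal as in \eqref{eq:BQ}, $|\cdot|$ is the
largest modulus of the entries of a vector or a matrix, and
\[
 \bU_{p,r}:=\{Q:\|Q\|_p\le r\}\subset\bU_{1,r},\qquad
 \beta:=b_2-b_1,\qquad \kappa:=(1+2\beta r)e^{2\beta r}.
\]
The spaces $X_{1,p}$, $X_{\infty,p}$ and their subspaces $X^0_{1,p}$,
$X^0_{\infty,p}$ are recalled in Section~\ref{sec:spaces}.

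\begin{theorem}\label{th:main}
\textbf{(i)} For every $Q\in L^1$ there is a measurable kernel $K_Q^\pm$ such
that $K_Q^\pm(x,\cdot)\in L^1[0,x]$ and \eqref{eq:repr} holds for all
$x\in[0,1]$, $\la\in\bC$. For each $x$, \eqref{eq:repr} determines
$K_Q^\pm(x,\cdot)$ almost everywhere.

\textbf{(ii)} Let $p\in[1,\infty]$ and $Q,\wt Q\in L^p\cap\bU_{1,r}$. Then
\begin{equation}\label{eq:main}
 \|K_Q^\pm-K_{\wt Q}^\pm\|_{X_{\infty,p}}+\|K_Q^\pm-K_{\wt Q}^\pm\|_{X_{1,p}}
 \le \frac{8\beta^2\kappa}{\min\{|b_1|,b_2\}}\,\|Q-\wt Q\|_p .
\end{equation}
In particular, \eqref{eq:main} holds for all $Q,\wt Q\in\bU_{p,r}$.

\textbf{(iii)} If $Q\in L^p$ and $p<\infty$, then
$K_Q^\pm\in X^0_{1,p}\cap X^0_{\infty,p}$.
\end{theorem}

The proof in \cite{LM20} takes the existence of $K_Q^\pm$ from \cite{LM16} and
expresses it through the solution $R$ of an auxiliary Goursat problem and a
diagonal correction $P^\pm$. It estimates $R$ in each of the two norms, bounds
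the inverse of the associated Volterra operator by means of a second system of
integral equations, and then estimates $P^\pm$. We need none of these objects.

The work closest to our method is that of S.~Albeverio, R.~Hryniv and
Ya.~Mykytyuk \cite[Section 2]{AHM} on the self-adjoint Dirac system. They sum
the Picard series, take the alternating sum of the integration variables as a
new variable, and telescope the difference of two products. \emph{We borrow all
three steps from them.} They then bound the $L^p$-norm in $t$ by H\"older's
inequality, and treat the $L^p$-norm in $x$ by a second argument, based on an
integral relation between the even and odd parts of the series. In their case
this yields the Lipschitz property on $L^p$-balls. Related representations
appear in \cite[Chapter 1]{Mar} and \cite{GR}, and kernels written as integrals
over hyperplanes appear in \cite{HMP}.

We replace the two norm estimates by \emph{one pointwise bound}
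(Lemma~\ref{lem:majorant}). In each telescoped term we freeze all variables
except the one carrying $Q-\wt Q$. What remains is a truncated translate or
reflection of an entry of $Q-\wt Q$. Dropping the truncation gives a majorant
that is a function of one variable, and its $L^p$-norm controls both norms in
\eqref{eq:main}.

If we keep the truncation instead, we obtain the second result. For a potential
$W$ put
\begin{equation}\label{eq:F}
 \sF[W](x,\la):=\sum_{j\ne k}\ \sup_{s\in[0,x]}
 \Bigl|\int_0^sW_{jk}(t)e^{i(b_k-b_j)\la t}\,dt\Bigr| .
\end{equation}

\begin{theorem}\label{th:fourier}
Let $Q,\wt Q\in\bU_{1,r}$. Then for all $x\in[0,1]$ and $\la\in\bC$
\begin{equation}\label{eq:fourier}
 \sum_{j,k=1}^2\Bigl|\int_0^x(K_Q^\pm-K_{\wt Q}^\pm)_{jk}(x,t)e^{ib_k\la t}dt\Bigr|
 \le 8\beta\kappa\,e^{2\beta|\Im\la|x}\,\sF[Q-\wt Q](x,\la).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{LM20}, where $\sF[Q-\wt Q]$ is accompanied by
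the additional term $\|Q-\wt Q\|_1\,\sF[\wt Q]$.

Estimate \eqref{eq:fourier} gives the stability of each individual eigenvalue
and eigenfunction. Summation then yields \cite[Theorem 1.3]{LM20}, its companion
for eigenvalues, and their versions for compact sets. For the Dirac system with
$\wt Q=0$, estimates of this kind go back to \cite{SS,Sad}.

\begin{theorem}\label{th:spectral}
Let the BC be strictly regular, $r>0$ and $\alpha\in(0,\infty]$. To each
$Q\in\bU_{1,r}$ one can assign an enumeration $\{\la_{Q,n}\}_{n\in\bZ}$ of the
eigenvalues of $L(Q)$, a set $\cI_Q\subset\bZ$ with finite complement, and
corresponding eigenfunctions $f_{Q,n}$, $n\in\cI_Q$, with
$\|f_{Q,n}\|_\alpha=1$, so that the deviations
\[
 \omega_n:=|\la_{Q,n}-\la_{\wt Q,n}|+\|f_{Q,n}-f_{\wt Q,n}\|_\infty,\qquad
 n\in\cI:=\cI_Q\cap\cI_{\wt Q},
\]
have the following properties.

\textbf{(i)} $\omega_n\le C\,\sF[Q-\wt Q](1,\la_n^0)$ for all
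$Q,\wt Q\in\bU_{1,r}$ and $n\in\cI$.

\textbf{(ii)} If $p\in(1,2]$, $1/p+1/p'=1$ and $Q,\wt Q\in\bU_{p,r}$, then
$\card(\bZ\setminus\cI)\le N$ and
\[
 \sum_{n\in\cI}\omega_n^{p'}\le C\|Q-\wt Q\|_p^{p'},\qquad
 \sum_{n\in\cI}(1+|n|)^{p-2}\omega_n^p\le C\|Q-\wt Q\|_p^p .
\]

\textbf{(iii)} If $\cK\subset\bU_{1,r}$ is compact in $L^1$, then there is
$N_\cK$ such that $\cI$ contains all $|n|>N_\cK$ whenever $Q,\wt Q\in\cK$.
Moreover, $\omega_n\to0$ as $|n|\to\infty$, uniformly in $Q,\wt Q\in\cK$.

The constants $C$ and $N$ depend only on $B$, the BC, $r$ and, in (ii), on $p$.
\end{theorem}

Section~\ref{sec:spaces} recalls the spaces of kernels.
Section~\ref{sec:transform} contains the whole proof of Theorem~\ref{th:main}.
In Section~\ref{sec:fourier} we prove Theorem~\ref{th:fourier} and estimate the
maximal transform \eqref{eq:F} along sequences. Sections~\ref{sec:values}
and~\ref{sec:functions} lead to Theorem~\ref{th:spectral}. Only this last theorem
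uses results beyond basic analysis. They are the Carleson--Hunt and
Marcinkiewicz theorems and classical facts on exponential sums, and each is
stated where it is needed.

\section{The kernel spaces $X_{1,p}$ and $X_{\infty,p}$}\label{sec:spaces}

Let $\Omega:=\{(x,t):0\le t\le x\le1\}$ and $p\in[1,\infty]$. The spaces
$X_{\infty,p}$ and $X_{1,p}$ consist of measurable scalar or matrix functions
$F$ on $\Omega$ with finite norms
\[
 \|F\|_{X_{\infty,p}}:=\esssup_{x\in[0,1]}\|F(x,\cdot)\|_{L^p[0,x]},\qquad
 \|F\|_{X_{1,p}}:=\esssup_{t\in[0,1]}\|F(\cdot,t)\|_{L^p[t,1]},
\]
respectively. The closures of the continuous functions in these spaces are
denoted by $X^0_{\infty,p}$ and $X^0_{1,p}$. The matrix norms used in
\cite{LM20} are equivalent to ours, uniformly in $p$. One observation handles
both spaces.

\begin{lemma}\label{lem:wave}
Let $|F(x,t)|\le M(c_1x+c_2t)$ on $\Omega$, where $M\in L^p(\bR)$ and
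$c_1,c_2\in\bR\setminus\{0\}$. Then for every $x$ and every $t$
\[
 \|F(x,\cdot)\|_{L^p[0,x]}\le|c_2|^{-1/p}\|M\|_p,\qquad
 \|F(\cdot,t)\|_{L^p[t,1]}\le|c_1|^{-1/p}\|M\|_p .
\]
\end{lemma}

\begin{proof}
Take $c_1x+c_2t$ as the variable of integration.
\end{proof}

\section{Construction and stability of transformation operators}
\label{sec:transform}

We read the indices of $b_j$, $Q_{jk}$, $y_j$ and of the quantities
\[
 q_j:=-ib_jQ_{j,j+1},\qquad \theta_j:=b_{j+1}-b_j=-\theta_{j+1},\qquad
 \eps_1:=1,\quad\eps_2:=\pm1
\]
modulo $2$. Note that $|b_j|<\beta=|\theta_j|$. Potentials are taken to be Borel
functions vanishing outside $[0,1]$. A tilde marks objects built from $\wt Q$.

Let $y=e_\pm$. By \eqref{eq:system}, the functions $z_j:=e^{-ib_j\la x}y_j$
satisfy
\[
 z_j(x)=\eps_j+\int_0^xq_j(s)e^{i\theta_j\la s}z_{j+1}(s)\,ds .
\]
Iteration gives the absolutely convergent Picard series
\begin{equation}\label{eq:picard}
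 y_j(x,\la)=\eps_je^{ib_j\la x}+\sum_{n=1}^\infty\eps_{j+n}
 \int_{S_n(x)}P_{j,n}(s)\,e^{i\la(b_jx+\theta_ja(s))}\,ds,
\end{equation}
where $S_n(x):=\{s\in\bR^n:x\ge s_1\ge\dots\ge s_n\ge0\}$ and
\[
 P_{j,n}(s):=q_j(s_1)q_{j+1}(s_2)\cdots q_{j+n-1}(s_n),\qquad
 a(s):=s_1-s_2+\dots+(-1)^{n-1}s_n .
\]
On $S_n(x)$ we have $0\le a(s)\le x$.

All coefficients of $a$ are $\pm1$. Hence \emph{any} $n-1$ of the variables $s_m$
serve as coordinates on the hyperplane $a(s)=\sigma$, and all these choices give
the same Lebesgue measure $d\nu$ on it (a unit mass if $n=1$). Moreover,
$ds=d\nu\,d\sigma$. For $(x,\sigma)\in\Omega$ put
\begin{equation}\label{eq:H}
 H_j(x,\sigma):=\sum_{n=1}^\infty\eps_{j+n}H_{j,n}(x,\sigma),\qquad
 H_{j,n}(x,\sigma):=\int_{S_n(x)\cap\{a=\sigma\}}P_{j,n}\,d\nu .
\end{equation}
The next lemma controls both the convergence of \eqref{eq:H} and its dependence
on $Q$.

\begin{lemma}\label{lem:majorant}
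Let $Q,\wt Q\in\bU_{1,r}$. There is a function $M:\bR\to[0,\infty]$ with
$\|M\|_p\le\beta\kappa\|Q-\wt Q\|_p$ for all $p\in[1,\infty]$ such that
\begin{equation}\label{eq:majorant}
 \sum_{n=1}^\infty\int_{S_n(x)\cap\{a=\sigma\}}|P_{j,n}-\wt P_{j,n}|\,d\nu
 \le M(\sigma),\qquad (x,\sigma)\in\Omega,\quad j\in\{1,2\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v:=\beta|Q-\wt Q|$ and $w:=\beta\max\{|Q|,|\wt Q|\}$, so that
$\|w\|_1\le2\beta r$. Replacing the factors one at a time, we get
\begin{equation}\label{eq:telescope}
 P_{j,n}(s)-\wt P_{j,n}(s)=\sum_{m=1}^n(q-\wt q\,)_{j+m-1}(s_m)\,V_{j,n,m}(s'),
\end{equation}
where $s'$ is $s$ with $s_m$ deleted, and
$|V_{j,n,m}(s')|\le w_{n-1}(s'):=\prod_{i}w(s'_i)$. If $s\in S_n(x)$, then
$s'\in S_{n-1}(1)$. Since $w_{n-1}$ is symmetric,
\begin{equation}\label{eq:mass}
 \sum_{n=1}^\infty\sum_{m=1}^n\int_{S_{n-1}(1)}w_{n-1}(s')\,ds'
 =\sum_{n=1}^\infty\frac{n\,\|w\|_1^{n-1}}{(n-1)!}\le\kappa .
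\end{equation}
(For $n=1$ the integral is understood as $1$.) In the $m$th term of
\eqref{eq:telescope} use $s'$ as coordinates on the hyperplane. Its equation
reads $s_m=(-1)^{m-1}\sigma+\ell_m(s')$ with $\ell_m$ linear. Thus
\eqref{eq:majorant} holds with
\[
 M(\sigma):=\sum_{n=1}^\infty\sum_{m=1}^n\int_{S_{n-1}(1)}
 v\bigl((-1)^{m-1}\sigma+\ell_m(s')\bigr)\,w_{n-1}(s')\,ds' .
\]
Translations and reflections preserve the norm of $L^p(\bR)$. So Minkowski's
inequality and \eqref{eq:mass} give $\|M\|_p\le\kappa\|v\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{(i)} Apply Lemma~\ref{lem:majorant} with $\wt Q=0$ and $p=1$. It shows
that \eqref{eq:H} converges absolutely for all $x$ when $\sigma$ lies outside a
null set; on that set we put $H_j:=0$. By Fubini's theorem $H_j$ is measurable,
and \eqref{eq:picard} becomes
\[
 y_j(x,\la)=\eps_je^{ib_j\la x}
 +\int_0^xH_j(x,\sigma)\,e^{i\la(b_jx+\theta_j\sigma)}\,d\sigma .
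\]
The quantity $b_jx+\theta_j\sigma$ runs through $[b_1x,b_2x]$. Write it as $b_1t$
where it is negative and as $b_2t$ where it is positive, with $t\in[0,x]$. We
obtain \eqref{eq:repr} with
\begin{equation}\label{eq:K}
 (K_Q^\pm)_{jk}(x,t):=\eps_k\frac{|b_k|}{\beta}\,
 H_j\Bigl(x,\frac{b_kt-b_jx}{\theta_j}\Bigr).
\end{equation}
For any kernel $K$, the $j$th component of the integral in \eqref{eq:repr} is
the Fourier transform of the function on $[b_1x,b_2x]$ that equals
$\eps_k|b_k|^{-1}K_{jk}(x,t)$ at the point $b_kt$. This gives uniqueness.

\textbf{(ii)} Set $M:=\infty$ on the exceptional null sets of $Q$ and $\wt Q$.
Then \eqref{eq:majorant} and \eqref{eq:K} give
\begin{equation}\label{eq:pointwise}
 \bigl|(K_Q^\pm-K_{\wt Q}^\pm)_{jk}(x,t)\bigr|
 \le M\Bigl(\frac{b_kt-b_jx}{\theta_j}\Bigr),\qquad (x,t)\in\Omega .
\end{equation}
By Lemma~\ref{lem:wave}, each of the two norms of each of the four entries is at
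most $\beta\|M\|_p/\min\{|b_1|,b_2\}$. This proves \eqref{eq:main}.

\textbf{(iii)} Let $Q$ be continuous on $[0,1]$. By \eqref{eq:H},
\[
 H_{j,1}(x,\sigma)=q_j(\sigma),\qquad
 H_{j,n+1}(x,\sigma)=\int_\sigma^xq_j(s)H_{j+1,n}(s,s-\sigma)\,ds,
\]
so all $H_{j,n}$ are continuous on $\Omega$. Since $S_{n-1}(1)$ has volume
$1/(n-1)!$, we also have $|H_{j,n}|\le(\beta\|Q\|_\infty)^n/(n-1)!$. Hence $H_j$
and $K_Q^\pm$ are continuous. For general $Q\in L^p$, approximate $Q$ in $L^p$ by
continuous potentials and apply \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:every}
By Lemma~\ref{lem:wave}, the bounds behind \eqref{eq:main} hold for \emph{every}
$x$ and $t$. In particular, they apply to $K_Q^\pm(1,\cdot)$, and no trace
theorem is needed.
\end{remark}

\section{Estimates of Fourier transforms}\label{sec:fourier}

\subsection{Fourier transforms of the kernels}

\begin{proof}[Proof of Theorem~\ref{th:fourier}]
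Fix $x,j,k$ and put $\phi(s):=b_jx+\theta_ja(s)$. Reversing the substitutions
that led to \eqref{eq:K}, we find
\[
 \int_0^x(K_Q^\pm-K_{\wt Q}^\pm)_{jk}(x,t)e^{ib_k\la t}dt
 =\eps_k\sum_{n=1}^\infty\eps_{j+n}\int_{G_n}(P_{j,n}-\wt P_{j,n})(s)\,
 e^{i\la\phi(s)}ds,
\]
where $G_n:=\{s\in S_n(x):\phi(s)/b_k\ge0\}$ is convex. Insert
\eqref{eq:telescope}, and in the $m$th term integrate first over $s_m$. With
$l:=j+m-1$ we have $\phi(s)=\theta_ls_m+\psi(s')$, where $\psi$ does not involve
$s_m$. On $G_n$ both $|\phi|$ and $|\theta_ls_m|$ are at most $\beta x$, so
$|\psi|\le2\beta x$. By convexity, $s_m$ runs through an interval
$I\subset[0,x]$, and
\[
 \Bigl|\int_I(q-\wt q\,)_l(s_m)e^{i\theta_l\la s_m}ds_m\Bigr|
 \le2\beta\,\sF[Q-\wt Q](x,\la).
\]
By \eqref{eq:mass}, integration over $s'$ and summation over $m,n$ contribute a
factor of at most $\kappa e^{2\beta|\Im\la|x}$. Summing over $j,k$ gives
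\eqref{eq:fourier}.
\end{proof}

Let $\Phi_Q(x,\la)$ be the fundamental matrix of \eqref{eq:system} that equals
the identity at $x=0$. Its columns are $(e_++e_-)/2$ and $(e_+-e_-)/2$. Thus
\eqref{eq:repr} and \eqref{eq:fourier} imply the following.

\begin{corollary}\label{cor:Phi}
For $Q,\wt Q\in\bU_{1,r}$, $x\in[0,1]$ and $\la\in\bC$,
\[
 |\Phi_Q(x,\la)-\Phi_{\wt Q}(x,\la)|
 \le8\beta\kappa\,e^{2\beta|\Im\la|x}\,\sF[Q-\wt Q](x,\la).
\]
\end{corollary}

\subsection{The maximal transform along a sequence}

Let $\Pi_h:=\{\la:|\Im\la|\le h\}$. A sequence $\{\mu_n\}_{n\in\bZ}$ is
\emph{incompressible} if, for some $d$, every strip $|\Re\la-\xi|\le1$,
$\xi\in\bR$, contains at most $d$ of its terms. We use two classical results.

\begin{itemize}
\item The \emph{Carleson--Hunt theorem} in $L^2(\bR)$ \cite[Chapter 6]{Gra}. For
functions $g$ supported in $[0,1]$ it states that
\begin{equation}\label{eq:carleson}
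 \int_\bR\,\sup_{s\in[0,1]}\Bigl|\int_0^sg(t)e^{i\xi t}dt\Bigr|^2d\xi
 \le C\|g\|_2^2 .
\end{equation}
\item The \emph{Marcinkiewicz theorem} \cite[Theorem XII.4.6]{Zyg}. A sublinear
operator of weak types $(p_i,q_i)$, $i=0,1$, where $1\le p_i\le q_i\le\infty$ and
$q_0\ne q_1$, is of strong type $(p,q)$ whenever $(1/p,1/q)$ lies in the open
segment joining the points $(1/p_i,1/q_i)$.
\end{itemize}

\begin{lemma}\label{lem:sampling}
Let $\{\mu_n\}\subset\Pi_h$ be incompressible and put
$\rho_n(W):=\sF[W](1,\mu_n)$.

\textbf{(i)} $\sF[W](1,\mu)\le2e^{\beta|\mu-\la|}\sF[W](1,\la)$ for all
$\la,\mu\in\bC$.

\textbf{(ii)} $\rho_n(W)\to0$ as $|n|\to\infty$, uniformly on compact subsets of
$L^1$.

\textbf{(iii)} For $p\in(1,2]$ there is $C=C(\beta,p,h,d)$ such that
\[
 \sum_{n\in\bZ}\rho_n(W)^{p'}\le C\|W\|_p^{p'},\qquad
 \sum_{n\in\bZ}(1+|n|)^{p-2}\rho_n(W)^p\le C\|W\|_p^p .
\]
\end{lemma}

\begin{proof}
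\textbf{(i)} Put $G(s):=\int_0^sW_{j,j+1}(t)e^{i\theta_j\la t}dt$ and
$\zeta:=i\theta_j(\mu-\la)$. Integration by parts gives
\[
 \Bigl|\int_0^sW_{j,j+1}(t)e^{i\theta_j\mu t}dt\Bigr|
 =\Bigl|G(s)e^{\zeta s}-\zeta\int_0^sG(t)e^{\zeta t}dt\Bigr|
 \le2e^{|\zeta|}\|G\|_\infty .
\]

\textbf{(ii)} The seminorms $\rho_n$ satisfy
\begin{equation}\label{eq:L1}
 \rho_n(W)\le2e^{\beta h}\|W\|_1 ,
\end{equation}
so they are equicontinuous on $L^1$. Since $|\mu_n|\to\infty$, they tend to zero
on the dense set of $C^1$-potentials. This implies the claim.

\textbf{(iii)} By (i), $\rho_n(W)\le2e^{\beta(h+1)}\sF[W](1,\xi)$ for real $\xi$
with $|\xi-\Re\mu_n|\le1$. Square this, integrate over these $\xi$ and sum over
$n$. Incompressibility and \eqref{eq:carleson} give
$\sum_n\rho_n(W)^2\le C\|W\|_2^2$. Interpolation with \eqref{eq:L1} proves the
first inequality.

Now give each $n\in\bZ$ the mass $(1+|n|)^{-2}$. We have just shown that the
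operator $W\to\{(1+|n|)\rho_n(W)\}$ is of type $(2,2)$. It is of weak type
$(1,1)$, by \eqref{eq:L1} and the bound $\sum_{1+|n|>T}(1+|n|)^{-2}\le C/T$.
Hence it is of type $(p,p)$, which is the second inequality.
\end{proof}

\begin{remark}
The inequalities in (iii) are known; see \cite[Section 5]{LM20}, and also
\cite{Sav}. The weighted interpolation is the classical one from
\cite[Chapter XII]{Zyg}, used as in \cite{LM20}. Part (i) replaces the
subharmonicity argument of that paper.
\end{remark}

\section{Stability of eigenvalues}\label{sec:values}

\subsection{The characteristic determinant}

Write \eqref{eq:BC} as $A_0y(0)+A_1y(1)=0$. The eigenvalues of $L(Q)$ are the
zeros, counted with multiplicity, of
\[
 \Delta_Q(\la):=\det T_Q(\la),\qquad T_Q(\la):=A_0+A_1\Phi_Q(1,\la).
\]
By Liouville's formula, $\det\Phi_Q(x,\la)=e^{i(b_1+b_2)\la x}$. Expanding the
$2\times2$ determinant, we get
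\begin{equation}\label{eq:Delta}
 \Delta_Q(\la)-\Delta_{\wt Q}(\la)
 =\tr\bigl(\adj(A_0)A_1(\Phi_Q-\Phi_{\wt Q})(1,\la)\bigr)
 =\sum_{k=1}^2\int_0^1g_k(t)e^{ib_k\la t}dt .
\end{equation}
Here $\adj$ denotes the adjugate matrix, and $g_k$ are linear combinations of
the entries of $(K_Q^\pm-K_{\wt Q}^\pm)(1,\cdot)$. By Remark~\ref{rem:every},
$\|g_k\|_p\le C\|Q-\wt Q\|_p$ on $\bU_{1,r}$, which is \cite[Lemma 1.1]{LM20}.

The unperturbed determinant is the exponential sum
\[
 \Delta_0(\la)=J_{32}e^{ib_1\la}+J_{12}+J_{34}e^{i(b_1+b_2)\la}+J_{14}e^{ib_2\la}.
\]
For regular BC its extreme coefficients are nonzero, so up to an exponential
factor it is a function of sine type. The following properties of such functions
are classical \cite[Lecture 22]{Lev}. The zeros $\Lambda_0=\{\la_n^0\}$ form an
incompressible sequence in some strip $\Pi_h$, and for every $\eta>0$ there is
$c_\eta>0$ such that
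\begin{equation}\label{eq:lower}
 |\Delta_0(\la)|\ge c_\eta E(\la)\quad\text{if }\dist(\la,\Lambda_0)\ge\eta,
 \qquad E(\la):=e^{-b_1\Im\la}+e^{-b_2\Im\la}\ge1 .
\end{equation}

\subsection{Localization and stability}

From now on the BC are strictly regular, $Q,\wt Q\in\bU_{1,r}$, and
$\rho_n(W):=\sF[W](1,\la_n^0)$. The letter $C$ denotes constants depending only
on $B$, the BC and $r$.

Choose $n_0$ and $\tau\in(0,1]$ so that $|\la_n^0-\la_m^0|>2\tau$ whenever
$|n|>n_0$ and $m\ne n$. The discs $D_n:=\{|\la-\la_n^0|\le\tau\}$, $|n|>n_0$, are
disjoint, and $|\Delta_0|\ge c_\tau$ on their boundaries.
Corollary~\ref{cor:Phi}, Lemma~\ref{lem:sampling}(i) and \eqref{eq:Delta} give
\begin{equation}\label{eq:local}
 \|\Phi_Q(\cdot,\la)-\Phi_{\wt Q}(\cdot,\la)\|_\infty
 +|\Delta_Q(\la)-\Delta_{\wt Q}(\la)|\le C\rho_n(Q-\wt Q),\qquad\la\in D_n .
\end{equation}
For $\delta>0$ put
\[
 \cI_Q:=\{n\in\bZ:|n|>n_0,\ \rho_n(Q)\le\delta\}.
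\]
By Lemma~\ref{lem:sampling}(ii), this set has finite complement. No constant $C$
below depends on $\delta$.

\begin{proposition}\label{prop:values}
Let $\delta$ be small enough, depending only on $B$, the BC and $r$.

\textbf{(i)} For $n\in\cI_Q$ the function $\Delta_Q$ has exactly one zero
$\la_{Q,n}$ in $D_n$. It is simple, and
\begin{equation}\label{eq:values}
 |\la_{Q,n}-\la_{\wt Q,n}|\le C\rho_n(Q-\wt Q),\qquad n\in\cI_Q\cap\cI_{\wt Q}.
\end{equation}

\textbf{(ii)} $\Delta_Q$ has exactly $\card(\bZ\setminus\cI_Q)$ other zeros.
Hence $\{\la_{Q,n}\}_{n\in\cI_Q}$ extends to an enumeration of the spectrum by
$\bZ$.
\end{proposition}

\begin{proof}
\textbf{(i)} For small $\delta$, \eqref{eq:local} gives
$|\Delta_Q-\Delta_0|\le c_\tau/2$ on $D_n$. By Rouch\'e's theorem $\Delta_Q$ has
exactly one zero in $D_n$, counting multiplicity. The function
$\Delta_Q(\la)/(\la-\la_{Q,n})$ has no zeros in $D_n$, and its modulus on
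$\partial D_n$ is at least $c_\tau/(4\tau)$. By the minimum principle,
\begin{equation}\label{eq:min}
 |\Delta_Q(\la)|\ge\frac{c_\tau}{4\tau}\,|\la-\la_{Q,n}|,\qquad\la\in D_n .
\end{equation}
Take $\la=\la_{\wt Q,n}$, where $\Delta_{\wt Q}$ vanishes, and apply
\eqref{eq:local}. This gives \eqref{eq:values}.

\textbf{(ii)} Fix $Q$. We have $|\int_0^1g(t)e^{ib_k\la t}dt|\le\|g\|_1E(\la)$,
and for $g\in C^1$ the integral is $O(E(\la)/|\la|)$. By density and
\eqref{eq:Delta}, $\Delta_Q-\Delta_0=o(E(\la))$ as $|\la|\to\infty$. Since
$\Lambda_0$ is incompressible and lies in a strip, there are circles
$|\la|=R_k\to\infty$ at distance at least some fixed $\eta>0$ from $\Lambda_0$.
By \eqref{eq:lower} and Rouch\'e's theorem, $\Delta_Q$ and $\Delta_0$ have equally
many zeros in $|\la|<R_k$ for large $k$.

By \eqref{eq:values} with $\wt Q=0$, we have $\la_{Q,n}-\la_n^0\to0$ as
$|n|\to\infty$. So for large $k$ and all $n\in\cI_Q$, the disc $|\la|<R_k$
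contains $\la_{Q,n}$ if and only if it contains $\la_n^0$. It also contains all
$\la_n^0$ with $n\notin\cI_Q$. Comparing the two counts proves the claim.
\end{proof}

\section{Stability of eigenfunctions}\label{sec:functions}

We keep the notation of the previous section.

\begin{proposition}\label{prop:functions}
Let $\delta$ be small enough, depending only on $B$, the BC and $r$, and let
$\alpha\in(0,\infty]$. Then $L(Q)$ has eigenfunctions $f_{Q,n}$, $n\in\cI_Q$,
corresponding to $\la_{Q,n}$, such that $\|f_{Q,n}\|_\alpha=1$ and
\[
 \|f_{Q,n}-f_{\wt Q,n}\|_\infty\le C\rho_n(Q-\wt Q),\qquad
 n\in\cI_Q\cap\cI_{\wt Q}.
\]
\end{proposition}

\begin{proof}
Write $\rho:=\rho_n(Q-\wt Q)$. By Corollary~\ref{cor:Phi} with $\wt Q=0$, the
matrix $\Phi_Q$ is bounded on $[0,1]\times\Pi_{h+2}$, uniformly in
$Q\in\bU_{1,r}$. By Cauchy's estimate and Liouville's formula, the same is true
of $\partial_\la\Phi_Q$ and $\Phi_Q^{-1}$ on $[0,1]\times\Pi_{h+1}$. Thus
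\eqref{eq:local} and \eqref{eq:values} give
\begin{equation}\label{eq:Phin}
 \|\Phi_Q(\cdot,\la_{Q,n})-\Phi_{\wt Q}(\cdot,\la_{\wt Q,n})\|_\infty\le C\rho .
\end{equation}

By \eqref{eq:min} with $Q=0$, $|\Delta_0'(\la_n^0)|\ge c_\tau/(4\tau)$. Since
$\Delta_0'=\tr(\adj(T_0)\,T_0')$ and $T_0'$ is bounded in $\Pi_h$, some column of
$\adj T_0(\la_n^0)$ has norm at least $c$, where $c>0$ does not depend on $n$.
Let $u_{Q,n}$ be the column of $\adj T_Q(\la_{Q,n})$ with the same number. Then
$T_Q(\la_{Q,n})u_{Q,n}=0$. The map $\adj$ is linear on $2\times2$ matrices, so
\eqref{eq:Phin} gives $|u_{Q,n}-u_{\wt Q,n}|\le C\rho$. Taking $\wt Q=0$ and
$\delta$ small, we get $|u_{Q,n}|\ge c/2$.

Therefore $g:=\Phi_Q(\cdot,\la_{Q,n})u_{Q,n}$ is an eigenfunction of $L(Q)$, and
\[
 C^{-1}\le|g(x)|\le C,\qquad |g(x)-\wt g(x)|\le C\rho,\qquad x\in[0,1].
\]
It follows that $|g|\le(1+C\rho)|\wt g|$ and $|\wt g|\le(1+C\rho)|g|$ pointwise.
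Hence, for every $\alpha$, we have $C^{-1}\le\|g\|_\alpha\le C$ and
$\bigl|\|g\|_\alpha-\|\wt g\|_\alpha\bigr|\le C\rho$. So
$f_{Q,n}:=g/\|g\|_\alpha$ has the required properties.
\end{proof}

The last paragraph works with any fixed norm on $\bC^2$, so the usual Euclidean
normalization is covered as well.

\begin{proof}[Proof of Theorem~\ref{th:spectral}]
Fix $\delta$ so that Propositions~\ref{prop:values} and~\ref{prop:functions}
hold. Together they give (i). The two sums in (ii) are then bounded by
Lemma~\ref{lem:sampling}(iii) with $W=Q-\wt Q$. The same lemma with $W=Q$ and
Chebyshev's inequality give
\[
 \card(\bZ\setminus\cI_Q)\le2n_0+1+C(r/\delta)^{p'},\qquad Q\in\bU_{p,r},
\]
with $C$ now depending also on $p$. Finally, (iii) follows from (i), the
definition of $\cI_Q$ and Lemma~\ref{lem:sampling}(ii).
\end{proof}

\begin{remark}
The use of the minimum principle, and of exceptional sets of indices counted by
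Chebyshev's inequality, follows \cite[Sections 5 and 6]{LM20}. The argument is
shorter here for two reasons. All deviations are compared with the single
sequence $\rho_n(Q-\wt Q)$, sampled at the unperturbed eigenvalues. The adjugate
matrix treats all strictly regular BC at once.
\end{remark}

\end{document}
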